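\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SHA}{\mathrm{SHA}}
\newcommand{\Rep}{\mathrm{Rep}}
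\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sm}{\mathbf{Psm}}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{corollary}[dummy]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}

\begin{document}

\title{Smith theory and endoscopic groups over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be the centralizer of an element of prime order $p$ in a compact Lie group $G$. Treumann related Smith theory on the loop group of $G$ to an embedding of dual groups $H^\vee \to G^\vee$ in characteristic $p$. In general this embedding does not lift even modulo $p^2$. We show that it is the fiber, at one point, of an object that exists over $\bZ$ and for every closed subgroup $H$ of maximal rank: an \'etale morphism from an open substack of the coadjoint quotient of $H^\vee$ to the coadjoint quotient of $G^\vee$. Pullback along this morphism realizes the Smith homomorphism with integer coefficients. The proof involves no case analysis.
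\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An inclusion of compact Lie groups need not give a homomorphism between their Langlands duals, even when the two groups have the same rank. Treumann discovered that Smith theory predicts such homomorphisms in small characteristic.

Let $G$ be a compact connected Lie group and let $\SHA_G$ be its spherical Hecke algebra. The elements of $\SHA_G$ are $\bZ$-valued constructible functions on $\Omega G \times \Omega G$ invariant under the free loop group, and they are convolved using the Euler characteristic. The Satake isomorphism identifies $\SHA_G$ with the representation ring $\Rep(G^\vee)$. If $g \in G$ has prime order $p$, restriction to the fixed points of $g$ is the \emph{Smith homomorphism}
$$\Sm:\SHA_G \otimes \bF_p \to \SHA_{Z_G(g)} \otimes \bF_p.$$

\begin{theorem}[Treumann 2011, {\cite[\S 1.1]{Tr}}]
\label{thm:treumann}
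Suppose $G$ is simple and simply connected, $g$ has order $p$, and $Z_G(g)$ is semisimple. In characteristic $p$ there is an embedding $Z_G(g)^\vee \hookrightarrow G^\vee$, and the Satake isomorphism carries $\Sm$ to restriction along it.
\end{theorem}

The original proof goes through the Dynkin diagrams one at a time. Treumann and Venkatesh \cite{TV} treated outer automorphisms as well. Feng \cite[Theorem 7.2.1]{Feng} has since given a uniform Tannakian construction of a dual homomorphism, for any reductive group and any automorphism of prime order with connected fixed group. In all of these results the dual groups are taken over a field whose characteristic is the order of the automorphism. For homomorphisms some such restriction is forced. The embedding
$$\SO(2a+1) \times \SO(2b+1) \hookrightarrow \SO(2a+2b+1)$$
over $\bF_2$, for example, does not lift to $\bZ/4$ (Proposition \ref{prop:sharp}).

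The purpose of this paper is to remove every hypothesis of Theorem \ref{thm:treumann}, including those on the characteristic and on the order of $g$. To do so we replace each dual group by the quotient stack of its coadjoint representation. These stacks are related by an \'etale morphism over $\bZ$, and the embedding of Theorem \ref{thm:treumann} is its effect on the automorphism group of a single $\bF_p$-point.

\subsection{Coadjoint quotients and the Smith homomorphism}
\label{sec:statement}

Fix a maximal torus $T \subset G$, with cocharacter lattice $X$ and Weyl group $W$. Let $H \subset G$ be any closed subgroup containing $T$, for instance the centralizer of any element of $T$, and put $W' = N_H(T)/T$. The Satake isomorphism of \cite[\S 3.1]{Tr} restricts a function to the $T$-fixed points. It gives $\SHA_G \cong \bZ[X]^W$ and $\SHA_H \cong \bZ[X]^{W'}$. Write
$$\Sm_\bZ:\SHA_G \to \SHA_H$$
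for restriction of $\bZ$-valued functions. If $H = Z_G(g)$ with $g$ of order $p$, its reduction mod $p$ is $\Sm$.

Let $\sG$, $\sH$, $\sT$ be the split group schemes over $\bZ$ dual to $G$, $H$, $T$. If $H$ is disconnected, $\sH$ means $(H^0)^\vee \rtimes \pi_0(H)$, with $\pi_0(H)$ acting by pinned automorphisms. Let $\fg^*,\fh^*,\ft^*$ be the duals of the Lie algebras of $\sG,\sH,\sT$, regarded as affine spaces over $\bZ$. Thus $\ft^*(R) = X \otimes R$, and $\ft^*$ sits in both $\fg^*$ and $\fh^*$ as the zero weight space. There are invariant maps (Lemma \ref{lem:chevalley})
$$\chi_\sG:\fg^* \to \fc_\sG := \ft^*/W, \qquad \chi_\sH:\fh^* \to \fc_\sH := \ft^*/W'.$$

Let $\Psi \subset \Phi \subset X$ be the roots of $\sH$ and of $\sG$. The coroot of $\alpha \in \Phi$ is a linear function $h_\alpha$ on $\ft^*$. The product
$$\delta = \prod_{\alpha \in \Phi - \Psi} h_\alpha$$
is $W'$-invariant, so it defines a function on $\fc_\sH$ and on $\fh^*$. Let $\ft^*_\delta$ and $\fh^*_\delta$ be the loci where it is invertible. Let $\fc^\sharp \subset \fc_\sH$ be the image of the open set of $\xi \in \ft^*_\delta$ with $\Stab_W(\xi) \subset W'$, and let $\fh^*_\sharp$ be its preimage in $\fh^*$.

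An $\sH$-equivariant vector bundle $E$ on $\fh^*_\delta$ restricts to an $X$-graded vector bundle on $\ft^*_\delta$. The ranks of the pieces define its \emph{character} $\ch E \in \bZ[X]^{W'}$.

\begin{theorem}
\label{thm:main}
Let $G$ be a compact connected Lie group and let $H \subset G$ be a closed subgroup containing $T$. There is a morphism of stacks over $\bZ$
$$\nu:[\fh^*_\delta/\sH] \to [\fg^*/\sG]$$
that commutes with the natural maps from $[\ft^*_\delta/\sT]$ and has the following properties.
\begin{enumerate}
\item $\nu$ is representable, separated and \'etale.
\item The square
$$\xymatrix{
[\fh^*_\sharp/\sH] \ar[r]^{\nu} \ar[d] & [\fg^*/\sG] \ar[d] \\
\fc^\sharp \ar[r] & \fc_\sG
}$$
is Cartesian, and its bottom row is \'etale.
\item For a representation $V$ of $\sG$ on a free $\bZ$-module of finite rank, put $E_V = \nu^*(V \otimes \cO)$. The exact tensor functor $V \mapsto E_V$ realizes the integral Smith homomorphism, in the sense that the following square commutes:
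$$\xymatrix{
\Rep(\sG) \ar[rr]^{V \mapsto \ch E_V} \ar[d]_{\cong} & & \bZ[X]^{W'} \ar[d]^{\cong} \\
\SHA_G \ar[rr]_{\Sm_\bZ} & & \SHA_H
}$$
\item Suppose $H = Z_G(g)$, where $g \in T$ has prime order $p$. Use a primitive $p$th root of unity to regard $g$ as a point of $X/pX = \ft^*(\bF_p)$. This point lies in $\fh^*_\sharp$ and is fixed by $\sH_{\bF_p}$. The morphism $\nu$ identifies $\sH_{\bF_p}$ with the scheme-theoretic stabilizer of $g$ in $\sG_{\bF_p}$, and the fiber of $E_V$ at $g$ is the restriction of $V \otimes \bF_p$ to this subgroup.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:treumann} follows from (3) and (4).

\begin{example}
Take $G = \SO(2n+1)$ and $H = \mathrm{O}(2n)$, so that $\sG = \Sp(2n)$ and $\sH = \mathrm{O}(2n)$. The stack $[\fh^*_\delta/\sH]$ classifies vector bundles of rank $2n$ with a quadratic form $q$ and an alternating form $\omega$, both nondegenerate. The stack $[\fg^*/\sG]$ classifies symplectic bundles with an arbitrary quadratic form. Let $b$ be the polar form of $q$, and define $A$ by $\omega(v,w) = b(Av,w)$. We may take $\nu(q,\omega) = (\omega,-q \circ A)$. In characteristic $2$ the form $b$ is alternating, and at the point $\omega = b$ we find the inclusion $\mathrm{O}(q) \subset \Sp(b)$.
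\end{example}

\begin{remark}
Section \ref{sec:sharp} shows that the Theorem is sharp in three respects. The morphism $\nu$ cannot in general be replaced by a homomorphism, the open set $\ft^*_\delta$ cannot be enlarged, and the analogous statement for outer automorphisms is false.
\end{remark}

\begin{remark}
Several pieces of this picture were known. In characteristic zero, the agreement of centralizers where $\delta \neq 0$ is a basic fact of endoscopy: see Kottwitz \cite{Kot} for semisimple elements, and Ng\^o \cite[\S 2.5]{Ngo} for regular ones (also in large characteristic). In characteristic $p$, Kac and Weisfeiler \cite[Lemma 3.1]{KW} computed the connected stabilizer of a point of $\ft^*$, and the embedding of the identity component in (4) can be read off from their result as corrected in \cite{ST}.

What is new is the morphism $\nu$ over $\bZ$, and especially at the primes $2$ and $3$. It is an \'etale slice theorem in a setting where Luna's method is unavailable: the stabilizer is not linearly reductive, and the orbit may have no invariant transversal (Remark \ref{rem:noslice}). Spice and Tsai \cite{ST} have shown that Jordan decompositions in $\fg^*$ can fail to be unique, and that the stabilizer of an element need not fix a given semisimple part. Corollary \ref{cor:jordan} nevertheless reduces all coadjoint orbits and their stabilizers to nilpotent ones.
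\end{remark}

\subsection{The method, and a question about sheaves}

We first construct $\nu$ on regular elements, using Kostant's family $\xi \mapsto \xi + \psi$. The difficulty is to extend the resulting $\sG$-torsor over the remaining locus, which in (4) contains $g$ unless $H^0 = T$. An argument of Horrocks lets us test for this on an auxiliary scheme, provided the bad set has codimension at least $3$ there. We use a one-parameter degeneration of Kostant's family to $\ft^*$. On it the bad set satisfies three independent conditions: the parameter vanishes, some $h_\alpha$ vanishes, and some prime number vanishes. So the proof makes essential use of the base $\bZ$, even for conclusions in characteristic $p$.

With complex coefficients, the derived Satake category of $G$ is described by coherent sheaves on a graded form of $[\fg^*/\sG]$ \cite{BF}. Moreover $\delta$ is the Euler class of the complexified isotropy representation of $G/H$. One therefore expects $\nu^*$ to be dual to the functor that restricts a sheaf to $\Omega H$ and inverts $\delta$. We do not prove this. Our comparison with Smith theory, like that of Theorem \ref{thm:treumann}, concerns Hecke algebras.

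\subsection{Notation and conventions}

The compact groups play no role until Section \ref{sec:proof}, and we work a little more generally. Let $\sG$ be a split connected reductive group over $\bZ$, with torus $\sT$, roots $\Phi$, positive roots $\Phi^+$ and simple roots $\Delta$. Let $\sB = \sT\sN$ be the positive Borel subgroup and $\sN^-$ the opposite unipotent group. Let $\gamma:\Gm \to \sT$ be the sum of the positive coroots.

Let $\Psi \subset \Phi$ be any subset stable under its own reflections, and let $W_\Psi$ be the group they generate. Let $W' \supset W_\Psi$ be a subgroup of $W$ preserving $\Psi$. Put $\Psi^+ = \Psi \cap \Phi^+$, so that $W' = W_\Psi \rtimes \Gamma$ with $\Gamma$ the stabilizer of $\Psi^+$. Let $\sH^0$ be the pinned group with torus $\sT$, roots $\Psi$ and the inherited coroots, and put $\sH = \sH^0 \rtimes \Gamma$. We do not have any homomorphism $\sH \to \sG$.

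For either group choose root subgroups $x_\alpha$ and root vectors $e_\alpha$, extending the pinning, with $[e_\alpha,e_{-\alpha}] = h_\alpha$. Let $\varepsilon_\alpha$ be the linear form of weight $\alpha$ with $\varepsilon_\alpha(e_{-\alpha}) = 1$. For $\xi \in \ft^*$ we have
\begin{equation}
\label{eq:root}
x_\alpha(a)\xi = \xi - a\,h_\alpha(\xi)\varepsilon_\alpha.
\end{equation}
The annihilator $\fn^\perp$ of $\fn$ is spanned by $\ft^*$ and the $\varepsilon_\alpha$ with $\alpha > 0$. We write $\ft^*_\rs$ for the locus where $h_\alpha$ is invertible for every $\alpha \in \Phi$.

\section{The coadjoint representation over the integers}

\subsection{Semisimple points}

The following is essentially contained in \cite{KW}.

\begin{lemma}
\label{lem:chevalley}
The map $\ft^* \to \fc_\sG$ extends uniquely to an invariant map $\chi_\sG:\fg^* \to \fc_\sG$. Every geometric point of $\fg^*$ is conjugate to a point $x \in \fn^\perp$, and the closure of its orbit contains the $\ft^*$-component of $x$. The same holds for $\sH$.
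\end{lemma}

\begin{proof}
The map $\sG \times^\sB \fn^\perp \to \fg^*$ is proper, and it is dominant because it is so over $\bQ$. Hence it is surjective. For $x \in \fn^\perp$, the limit of $\gamma(c)x$ as $c \to 0$ is the $\ft^*$-component of $x$.

By Chevalley's theorem, $f \in \bZ[\ft^*]^W$ extends uniquely to $\tilde f \in \bQ[\fg^*]^\sG$. The pullback of $\tilde f$ to $\sG \times^\sB \fn^\perp$ is also the pullback of $f$, so it is regular over $\bZ$. By properness $\tilde f$ is integral over the normal ring $\bZ[\fg^*]$, and so lies in it. For $\sH$, apply this to $\sH^0$. The extension of a $W'$-invariant function is $\Gamma$-invariant by uniqueness.
\end{proof}

In particular, a closed $\sH$-stable subset of $\fh^*_\delta$ that misses $\ft^*_\delta$ is empty.

\subsection{Kostant's family}

Put $\psi = \sum_{\alpha \in \Delta} \varepsilon_\alpha$ and $\kappa(\xi) = \xi + \psi$. We write $\kappa_\sG$ and $\kappa_\sH$ when both groups are in play. Kostant's section of $\chi_\sG$ is not available at every prime, and the next Proposition is our substitute for it.

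\begin{proposition}
\label{prop:flat}
The map $\sG \times \ft^* \to \fg^*$, $(g,\xi) \mapsto g\kappa(\xi)$, is flat.
\end{proposition}

We need a Lemma. The variety in its proof is a form of Peterson's variety \cite{Ko96}.

\begin{lemma}
\label{lem:peterson}
Over any algebraically closed field $k$, the group $\sN$ acts transitively on $O = \psi + \sum_{\alpha \in \Phi^+ - \Delta} k\varepsilon_\alpha$.
\end{lemma}

\begin{proof}
We use induction on $r = |\Delta|$, the case $r = 0$ being trivial. The subspace $M = \fn^\perp + \sum_{\alpha \in \Delta} k\varepsilon_{-\alpha}$ is $\sB$-stable, of codimension $|\Phi^+| - r$. For $x \in O$ let
$$Y = \{g\sB \mid g^{-1}x \in M\} \subset \sG/\sB.$$
This set contains the base point and is locally defined by $|\Phi^+| - r$ equations, so $\dim Y \geq r$.

Suppose $nw\sB \in Y$ with $n \in \sN$, and put $v = w^{-1}$. Since $n^{-1}x \in O$, we have $v\Delta \subset \Phi^+ \cup -\Delta$. Let $I = \{\alpha \in \Delta \mid v\alpha < 0\}$, so that $vI = -J$ for some $J \subset \Delta$. Let $w_I$ be the longest element of $W_I$. We claim that $vw_I\alpha > 0$ for all $\alpha \in \Delta$. This is clear for $\alpha \in I$. For $\alpha \notin I$, the root $v\alpha$ is positive and outside the span of $J$, and $vw_I\alpha$ differs from it by an element of that span. The claim follows, and it gives $w = w_I$.

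Let $\sL_I$ be the standard Levi subgroup, and $\sN_I = \sN \cap \sL_I$. The points of the Bruhat cell of $w_I$ are the $nw_I\sB$ with $n \in \sN_I$. Such a point lies in $Y$ exactly when $n^{-1}x$ and $\psi$ have the same restriction to $\fl_I$. If $I \neq \Delta$, the inductive hypothesis for $\sL_I$ shows that these $n$ form a set of dimension $|I| < r$. So $Y$ must meet the cell of $w_\Delta$, which says that $n^{-1}x = \psi$ for some $n \in \sN$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Source and target are smooth over $\bZ$, so it is enough to show that the geometric fibers have dimension at most $\dim \sT$. As $\chi_\sG(\kappa(\xi)) = \chi_\sG(\xi)$, each fiber is a finite union of cosets of groups $\Stab(\kappa(\xi))$. We have $c^{-2}\gamma(c)\kappa(\xi) = \kappa(c^{-2}\xi)$, so by semicontinuity $\dim \Stab(\kappa(\xi)) \leq \dim \Stab(\psi)$.

If $nwb$ fixes $\psi$, with $n \in \sN$ and $b \in \sB$, then $w^{-1}n^{-1}\psi = b\psi \in \fn^\perp$. This forces $w^{-1}\Delta \subset \Phi^+$ and $w = 1$. So the points of $\Stab(\psi)$ lie in $\sB$. Its image in $\sT$ is killed by the simple roots, and so has dimension at most $\dim \sT - r$. Its intersection with $\sN$ has dimension $r$ by Lemma \ref{lem:peterson}.
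\end{proof}

The Proposition applies to $\sH^0$, and therefore to $\sH$.

\subsection{The groupoid of Kostant's family}

We state the results of this section for $\sH$. The group $\sG$ is the case $\Psi = \Phi$. Consider the affine scheme
$$\cR_\sH = \{(\xi,\eta,h) \in \ft^* \times \ft^* \times \sH \mid h\kappa(\xi) = \kappa(\eta)\}.$$
It is a groupoid over $\ft^*$, whose source and target maps are flat by Proposition \ref{prop:flat}. At each geometric point we have $\eta \in W'\xi$.

\begin{lemma}
\label{lem:groupoid}
Let $\sN$ and $\sN^-$ denote the unipotent subgroups of $\sH$.
\begin{enumerate}
\item There is a morphism $n:\ft^*_\rs \to \sN$ with $n(\xi)\xi = \kappa(\xi)$.
\item For $w \in W'$ there is a unique morphism $u_w:\ft^* \to \sN^- \rtimes \Gamma$ with $u_w(\xi)\kappa(\xi) = \kappa(w\xi)$.
\item Let $\sT \rtimes W'$ act on $\ft^*_\rs$ through $W'$. The formula
$$(\xi,t,w) \mapsto \big(\xi,\ w\xi,\ n(w\xi)\,t\,n(w\xi)^{-1}u_w(\xi)\big)$$
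is an isomorphism from the action groupoid to $\cR_\sH|_{\ft^*_\rs}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y \in \fn^\perp$ have $\ft^*$-component $\xi$, and let $\alpha > 0$. By \eqref{eq:root}, applying $x_\alpha(a)$ to $y$ subtracts $ah_\alpha(\xi)\varepsilon_\alpha$, and otherwise changes only components of greater height. Since $h_\alpha(\xi)$ is invertible, (1) follows by induction on the height.

For a simple root $\alpha$, a computation in $\mathfrak{sl}_2$ gives
$$x_{-\alpha}(a)\kappa(\xi) = \kappa(\xi - a\alpha) + (a\,h_\alpha(\xi) - a^2)\varepsilon_{-\alpha}.$$
So we may take $u_{s_\alpha}(\xi) = x_{-\alpha}(h_\alpha(\xi))$. The group $\Gamma$ fixes $\psi$, and for $w \in \Gamma$ we take $u_w = w$. These elements generate $W'$, which proves existence in (2). At the generic point of $\ft^*$ the stabilizer of $\kappa(\xi)$ is $n(\xi)\sT n(\xi)^{-1}$. It meets $\sN^- \rtimes \Gamma$ trivially, which proves uniqueness. In particular $u_{ww'}(\xi) = u_w(w'\xi)u_{w'}(\xi)$.

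Put $m_w(\xi) = n(w\xi)^{-1}u_w(\xi)n(\xi)$. It carries $\xi$ to $w\xi$, so it is a representative of $w$ in the normalizer of $\sT$, generically and hence everywhere. The third entry in (3) is $n(w\xi)\,t\,m_w(\xi)\,n(\xi)^{-1}$. It follows that the formula is a morphism of groupoids and a closed immersion. It is an isomorphism over the generic point of $\ft^*$. The generic fiber of $\cR_\sH$ is schematically dense by flatness, and (3) follows.
\end{proof}

\section{Construction of the morphism}

It is convenient to describe $\nu$ without the language of stacks.

\begin{definition}
An \emph{endoscopic correspondence} is a scheme $P$ with an action of $\sH \times \sG$, together with maps
$$\fh^*_\delta \stackrel{\pi}{\longleftarrow} P \stackrel{\mu}{\longrightarrow} \fg^*, \qquad s:\ft^*_\delta \to P,$$
such that
\begin{enumerate}
\item $\pi$ is an $\sH$-equivariant $\sG$-torsor,
\item $\mu$ is $\sG$-equivariant and $\sH$-invariant,
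\item $\pi s$ and $\mu s$ are the inclusions, and $(t,t)s = s$ for $t \in \sT$.
\end{enumerate}
\end{definition}

The data $(P,\pi,\mu)$ amount to a morphism $\nu:[\fh^*_\delta/\sH] \to [\fg^*/\sG]$, and $s$ makes it commute with the maps from $[\ft^*_\delta/\sT]$. Note that $P$ is affine, irreducible and smooth over $\bZ$, and that the translates of $s(\ft^*_\delta)$ are dense in it.

\begin{theorem}
\label{thm:exist}
An endoscopic correspondence exists.
\end{theorem}

Until Section \ref{sec:general} we assume that the derived group of $\sG$ is simply connected. Then every coroot is primitive, so no $h_\alpha$ is divisible by a prime number. Thus $\ft^*_\rs$ is dense in every fiber of $\ft^* \to \Spec \bZ$.

\subsection{Comparison over $\bC$}
\label{sec:C}

In this section everything is over $\bC$, and $\Gamma = 1$. The results are variants of those in \cite[\S 2.5]{Ngo}.

Let $\sK$ be a connected reductive group with maximal torus $\sT$. Call a point of $\mathfrak{k}^*$ \emph{regular} if its stabilizer has dimension $\dim \sT$. We use the following theorems of Kostant \cite{Ko63,Ko78}. The irregular points have codimension at least $2$. There is a section $\sigma_\sK$ of $\chi_\sK$ such that acting on it gives an isomorphism $\sN^- \times \fc_\sK \to \psi + (\fn^-)^\perp$, and a smooth surjection from $\sK \times \fc_\sK$ to the regular locus. Hence the stabilizer $J_\sK$ of $\sigma_\sK$ is a smooth group scheme over $\fc_\sK$, and the quotient of the regular locus by $\sK$ is the classifying stack $BJ_\sK$.

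For $\xi \in \ft^*_\rs$, any element conjugating $\xi$ to $\sigma_\sK(\chi_\sK\xi)$ identifies the fiber of $J_\sK$ at $\chi_\sK\xi$ with $\sT$. This identification is independent of the element, and equivariant for the Weyl group. Comparing $\sH$ and $\sG$, we get an isomorphism
$$j:J_\sH \to J_\sG \times_{\fc_\sG} \fc_\sH \quad \text{over } \ft^*_\rs/W_\Psi.$$

Now fix $\xi_0 \in \ft^*_\delta$. The set $\Phi_0 = \{\alpha \in \Phi \mid h_\alpha(\xi_0) = 0\}$ is contained in $\Psi$. The stabilizers of $\xi_0$ in $\sG$ and in $\sH$ are therefore Levi subgroups with the same root datum. Identify them by an isomorphism that is the identity on $\sT$, and call the result $\sL$. Then $\fl^*$ lies in both $\fg^*$ and $\fh^*$, as the fixed space of the connected center of $\sL$.

\begin{lemma}
\label{lem:levi}
There is an \'etale map $C \to \fc_\sL$, whose image contains $\chi_\sL(\xi_0)$, with the following properties. Put $\fl^*_C = \fl^* \times_{\fc_\sL} C$.
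\begin{enumerate}
\item The map $C \to \fc_\sH$ is \'etale, and $\sH \times \fl^*_C \to \fh^*_\delta$ is smooth. A point of $\fl^*_C$ is regular for $\sL$ if and only if it is regular for $\sH$.
\item There are $a:C \to \sG$ and $b:C \to \sH$ with $\sigma_\sL = a\sigma_\sG = b\sigma_\sH$.
\item Conjugation by $a^{-1}$ and $b^{-1}$ gives isomorphisms $J_\sG \cong J_\sL \cong J_\sH$ over $C$, whose composite agrees with $j$ on a dense open set.
\end{enumerate}
Consequently $j$ extends to an isomorphism over $\ft^*_\delta/W_\Psi$.
\end{lemma}

\begin{proof}
Let $\fc' \subset \fc_\sL$ be the locus where $h_\alpha \neq 0$ for all $\alpha \in \Phi - \Phi_0$. A point of $\ft^*$ over $\fc'$ has its $W$-stabilizer inside the Weyl group of $\sL$, so $\fc' \to \fc_\sH$ is \'etale. Let $x \in \fl^*$ lie over $\fc'$. The stabilizers of its semisimple part in $\sG$ and in $\sH$ lie in $\sL$. So $x$ has the same stabilizer in all three groups, and it is regular for all or for none. Under an invariant form, the infinitesimal action $\fh/\fl \to \fh^*/\fl^*$ at $x$ becomes $\operatorname{ad} x$, whose semisimple part is invertible on $\fh/\fl$. This proves (1) for any $C$ \'etale over $\fc'$.

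Over $\fc'$ the section $\sigma_\sL$ is regular for $\sG$ and $\sH$. By Kostant's smoothness theorem, $a$ and $b$ exist on an \'etale cover $C$. The maps in (3) are isomorphisms because the stabilizers agree. At a point where $\sigma_\sL = l\xi$ with $l \in \sL$ and $\xi \in \ft^*_\rs$, the three identifications with $\sT$ are made by $a^{-1}l$, $l$ and $b^{-1}l$. So the composite is $j$ there. Finally, regularity of $j$ and of its inverse may be checked \'etale locally.
\end{proof}

\subsection{The regular locus}
\label{sec:regular}

We return to $\bZ$ and to general $\Gamma$. By Lemma \ref{lem:groupoid}, the inclusion $\sT \rtimes W' \subset \sT \rtimes W$ defines a morphism of groupoids $\phi:\cR_\sH \to \cR_\sG$ over $\ft^*_\rs$.

\begin{proposition}
\label{prop:phi}
The morphism $\phi$ extends to a morphism of groupoids over $\ft^*_\delta$.
\end{proposition}

\begin{proof}
Let $A = \cO(\ft^*_\delta)$ and $d = \prod_{\alpha \in \Phi} h_\alpha$. As no prime number divides $d$, we have $A = A[1/d] \cap (A \otimes \bQ)$. The same identity then holds for any flat $A$-module, in particular for the coordinate ring of $\cR_\sH|_{\ft^*_\delta}$. Since $\cR_\sG$ is affine, it suffices to extend $\phi$ over $\bQ$, or over $\bC$. The extension will respect composition, by flatness and density.

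For $w \in \Gamma$, the arrow $(\xi,w\xi,w)$ is sent to $(\xi,w\xi,u_w(\xi))$, with $u_w$ formed in $\sG$. This is defined for all $\xi$. So we may assume $\Gamma = 1$.

For either group over $\bC$, write $\kappa(\xi) = v(\xi)\sigma(\chi\xi)$ with $v:\ft^* \to \sN^-$. The map $(\xi,\eta,h) \mapsto (\xi,\ v(\eta)^{-1}hv(\xi),\ \eta)$ identifies $\cR$ with $\ft^* \times_\fc J \times_\fc \ft^*$. By uniqueness $u_w(\xi) = v(w\xi)v(\xi)^{-1}$. Hence the arrow $(\xi,t,w)$ goes to the element of $J$ that corresponds to $t$ under the identification given by $w\xi$. In these terms $\phi = \mathrm{id} \times j \times \mathrm{id}$, and Lemma \ref{lem:levi} applies.
\end{proof}

Let $U \subset \fh^*_\delta$ be the image of the flat map $\sH \times \ft^*_\delta \to \fh^*_\delta$. It is open and meets every fiber over $\Spec \bZ$, and in characteristic zero it is the regular locus. So its complement has codimension at least $2$.

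Write $\phi(\xi,\eta,h) = (\xi,\eta,\phi(h))$. Using $\phi$ as a descent datum, we obtain a $\sG$-torsor $\pi:P_U \to U$. Explicitly, $P_U$ is the quotient of $\sH \times \sG \times \ft^*_\delta$ by the relation
$$(ah,\ b\phi(h),\ \xi) \sim (a,b,\eta) \qquad \text{for } (\xi,\eta,h) \in \cR_\sH.$$
The group $\sH \times \sG$ acts on the left, and we have maps $\pi[a,b,\xi] = a\kappa_\sH(\xi)$ and $\mu[a,b,\xi] = b\kappa_\sG(\xi)$. For $\xi \in \ft^*_\rs$ put
\begin{equation}
\label{eq:s}
s(\xi) = [n_\sH(\xi)^{-1},\ n_\sG(\xi)^{-1},\ \xi].
\end{equation}
Then $\pi s(\xi) = \xi$ and $\mu s(\xi) = \xi$. We have $(t,t)s = s$ because $\phi(n_\sH t n_\sH^{-1}) = n_\sG t n_\sG^{-1}$.

Choose a closed embedding $\sG \subset \GL(V)$ over $\bZ$. Let $E$ be the direct image on $\fh^*_\delta$ of the vector bundle on $U$ associated to $P_U$ and $V$. It is an $\sH$-equivariant reflexive coherent sheaf. Let $Z$ be the closed $\sH$-stable set where $E$ is not locally free. Our aim is to show that $Z$ is empty.

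\begin{lemma}
\label{lem:char0}
The set $Z$ contains no point of $\ft^*_\delta$ of characteristic zero.
\end{lemma}

\begin{proof}
We work over $\bC$ at a point $\xi_0$, with the notation of Lemma \ref{lem:levi}. The underlying torsor $P_U$ is unchanged if we replace $\sH$ by $\sH^0$, so assume $\Gamma = 1$. By the proof of Proposition \ref{prop:phi}, $P_U$ corresponds to the map $BJ_\sH \to BJ_\sG$ induced by $j$.

An $\sL$-equivariant vector bundle on the regular locus of $\fl^*_C$ is a representation of $J_\sL$ over $C$. The pullback of $E$ is $V \otimes \cO_C$, with $y \in J_\sL$ acting by $j(b^{-1}yb) = a^{-1}ya$. Multiplication by $a$ identifies this with the representation coming from $\sL \subset \sG$, whose bundle is the trivial bundle $V \otimes \cO$.

So the pullback of $E$ along the smooth map $\sH \times \fl^*_C \to \fh^*_\delta$ is reflexive, and trivial outside codimension $2$. It is therefore trivial, and $E$ is locally free at $\xi_0$.
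\end{proof}

\subsection{A criterion for local freeness}

The next argument goes back to Grothendieck and Horrocks \cite{SGA2,Hor}.

\begin{lemma}
\label{lem:horrocks}
Let $r:S \to Y$ be a morphism of smooth affine $\bZ$-schemes. Let $E$ be a reflexive coherent sheaf on $Y$, locally free outside a closed set $Z$ of codimension at least $2$. Suppose $r^{-1}(Z)$ has codimension at least $3$ in $S$, and $r^*E$ is trivial on its complement. Then $E$ is locally free along $r(S)$.
\end{lemma}

\begin{proof}
Replacing $Y$ by $Y \times S$ and $r$ by its graph, we may assume $r$ is a closed immersion. Localize at a point of $S \cap Z$. Then $Y = \Spec R$ with $R$ regular local, and $S$ is defined by part $f_1,\ldots,f_m$ of a regular system of parameters. Put $R_i = R/(f_1,\ldots,f_i)$ and $U_i = \Spec R_i - Z$. Each equation lowers the dimension of $Z$ by at most one, so $Z$ has codimension at least $3$ in every $\Spec R_i$. Hence
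$$H^0(U_i,\cO) = R_i, \qquad H^1(U_i,\cO) = 0.$$

The $R_i$-module $H^1(U_i,E)$ is finitely generated. Indeed, dualizing a finite presentation of $E^\vee|_{U_i}$ gives an exact sequence $0 \to E \to \cO^a \to Q \to 0$ on $U_i$ with $Q \subset \cO^b$. Then $H^1(U_i,E)$ is a quotient of $H^0(U_i,Q) \subset R_i^b$.

We show by descending induction that $E|_{U_i}$ is trivial. This is given for $i = m$. If it holds for $i+1$, then $H^1(U_{i+1},E) = 0$, so $f_{i+1}$ acts surjectively on $H^1(U_i,E)$. By Nakayama's lemma $H^1(U_i,E) = 0$. A basis of $E|_{U_{i+1}}$ therefore lifts to a map $\cO^n \to E$ on $U_i$. Line bundles on $U_i$ are trivial, so the determinant of this map is an element of $R_i$. Its image in $R_{i+1}$ is a unit, so it is a unit, and the map is an isomorphism.

Thus $E|_{U_0}$ is trivial, and $E$ is free because it is reflexive.
\end{proof}

\subsection{Degeneration to the torus}

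Let $S = \ft^*_\delta \times \bA^1$. The cocharacter $\gamma$ is positive on $\Phi^+$, hence on $\Psi^+$. So the formula
$$r(\xi,c) = \gamma(c)\kappa_\sH(\xi) = \xi + \gamma(c)\psi_\sH$$
defines a morphism $r:S \to \fh^*_\delta$, with $r(\xi,0) = \xi$. It is important that we use the same cocharacter for both groups.

\begin{lemma}
\label{lem:theta}
Over $S' = (\ft^*_\delta \times \Gm) \cup (\ft^*_\rs \times \bA^1)$, the map $r$ lifts to a morphism $\theta:S' \to P_U$ with $\theta(\xi,0) = s(\xi)$.
\end{lemma}

\begin{proof}
For $c$ invertible put $\theta(\xi,c) = [\gamma(c),\gamma(c),\xi]$. If $\xi \in \ft^*_\rs$, then \eqref{eq:s} and the $\sT$-invariance of $s$ give
$$\theta(\xi,c) = \big(\gamma(c)n_\sH(\xi)\gamma(c)^{-1},\ \gamma(c)n_\sG(\xi)\gamma(c)^{-1}\big)\,s(\xi).$$
Both conjugates are regular at $c = 0$, with value $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist} when the derived group is simply connected]
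By Lemma \ref{lem:theta}, $r^{-1}(Z)$ is contained in $(\ft^*_\delta - \ft^*_\rs) \times \{0\}$. This set has codimension at least $2$ in every fiber of $S \to \Spec \bZ$. By Lemma \ref{lem:char0}, $r^{-1}(Z)$ misses the generic fiber. So it has codimension at least $3$ in $S$.

On $S - r^{-1}(Z)$ the sheaf $r^*E$ is a vector bundle. It is trivialized by $\theta$ outside codimension $2$, and so it is trivial. Lemma \ref{lem:horrocks} shows that $Z$ misses $r(S)$, which contains $\ft^*_\delta$. By Lemma \ref{lem:chevalley}, $Z$ is empty.

The rest follows by the method of \cite[\S 6]{CTS}. The quotient of $\GL(V)$ by a closed reductive subgroup scheme is affine \cite[Theorems 9.4.1 and 9.7.5]{Alp}. So $P_U$, being a reduction to $\sG$ of the frame bundle of $E$, is a section over $U$ of an affine $\fh^*_\delta$-scheme. On a normal scheme, sections of an affine morphism extend uniquely across codimension $2$. Hence $P_U$ extends to a $\sG$-torsor $P$ on $\fh^*_\delta$. For the same reason the $\sH$-action and $\mu$ extend to $P$, and $\theta$ extends to $S$. Then $\xi \mapsto \theta(\xi,0)$ extends $s$ to $\ft^*_\delta$. All the required identities hold by density.
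\end{proof}

\subsection{General groups}
\label{sec:general}

For arbitrary $\sG$, choose a central extension $\sG_1 \to \sG$ by a split torus $\sA$, such that $\sG_1$ has simply connected derived group. The pair $(\Psi,W')$ defines a central extension $\sH_1 \to \sH$ by the same torus. The spaces $\fg^*$ and $\fh^*$ are the zero fibers of the invariant maps $\fg_1^* \to \mathfrak{a}^*$ and $\fh_1^* \to \mathfrak{a}^*$.

Let $(P_1,\pi_1,\mu_1,s_1)$ be an endoscopic correspondence for $\sH_1$ and $\sG_1$. The two invariant maps $P_1 \to \mathfrak{a}^*$ agree on $s_1$, so they agree by density. Likewise the diagonal copy of $\sA$ is central and fixes $s_1$, so it acts trivially on $P_1$. It follows that $P = \pi_1^{-1}(\fh^*_\delta)/\sA$, with the induced maps, is an endoscopic correspondence for $\sH$ and $\sG$. This completes the proof of Theorem \ref{thm:exist}. \qed

\section{\'Etaleness and the Smith homomorphism}

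Let $P$ be any endoscopic correspondence and $\nu$ the associated morphism. The base change of $\nu$ to $\fg^*$ is the map $[P/\sH] \to \fg^*$ induced by $\mu$.

\subsection{The morphism is \'etale}

\begin{lemma}
\label{lem:rankone}
Let $k$ be an algebraically closed field and let $\alpha \in \Psi$. Let $f$ be a homomorphism to $\sG_k$ from the subgroup of $\sH_k$ generated by $\sT$ and the root subgroups $U_{\pm\alpha}$. If $f$ is the identity on $\sT$, then $df(e_\alpha)$ is a nonzero multiple of $e_\alpha$.
\end{lemma}

\begin{proof}
The normal subgroup generated by $U_\alpha$ contains $\alpha^\vee(\Gm)$, so $f(U_\alpha)$ is nontrivial. It is a one-dimensional connected unipotent group normalized by $\sT$, hence a root subgroup $U_\beta$. By equivariance $f(x_\alpha(a)) = x_\beta(ca^q)$ with $c \neq 0$ and $\beta = q\alpha$. As $\Phi$ is reduced, $q = 1$.
\end{proof}

\begin{proposition}
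\label{prop:etale}
The morphism $\nu$ is representable, separated and \'etale.
\end{proposition}

\begin{proof}
Let $T_P$ be the tangent bundle of $P$ over $\bZ$. Since $\pi$ is a torsor, the sequence $0 \to \fg \otimes \cO \to T_P \to \fh^* \otimes \cO \to 0$ is exact. We first show that the complex
\begin{equation}
\label{eq:complex}
0 \to \fh \otimes \cO \to T_P \stackrel{d\mu}{\longrightarrow} \fg^* \otimes \cO \to 0
\end{equation}
is exact on every fiber. The set where this fails is closed and $\sH \times \sG$-stable, so by Lemma \ref{lem:chevalley} it suffices to check along $s$. Decompose $s^*T_P = \bigoplus M_\lambda$ under the diagonal $\sT$. There are three kinds of weights.

In weight zero, $M_0 = \ft \oplus ds(\ft^*)$. The two actions of $\ft$ differ by a sign, and $d\mu \circ ds$ is the identity. So the complex is exact in this weight.

For $\alpha \in \Phi - \Psi$, the module $M_\alpha$ is generated by the action of $e_\alpha \in \fg$. By \eqref{eq:root}, $d\mu$ sends this to $-h_\alpha\varepsilon_\alpha$, and $h_\alpha$ is invertible.

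For $\alpha \in \Psi$, choose a basis $x,y$ of $M_\alpha$, where $x$ is the action of $e_\alpha \in \fg$ and $d\pi(y) = \varepsilon_\alpha$. There are functions $a,b$ on $\ft^*_\delta$ such that $e_\alpha \in \fh$ acts by $ax - h_\alpha y$, and
$$d\mu(x) = -h_\alpha\varepsilon_\alpha, \qquad d\mu(y) = b\varepsilon_\alpha.$$
As \eqref{eq:complex} is a complex, $(a+b)h_\alpha = 0$. The ring $\cO(\ft^*_\delta)$ is a domain, so $b = -a$. It remains to see that $a(\xi) \neq 0$ at a geometric point with $h_\alpha(\xi) = 0$. At such a point $U_{\pm\alpha} \subset \Stab_\sH(\xi)$. The rule $(h,f(h))s(\xi) = s(\xi)$ defines a homomorphism $f:\Stab_\sH(\xi) \to \sG$. It is the identity on $\sT$, and $df(e_\alpha) = -a(\xi)e_\alpha$. Lemma \ref{lem:rankone} gives $a(\xi) \neq 0$.

Thus \eqref{eq:complex} is exact. So $\mu$ is smooth, and $\sH \times P \to P \times_{\fg^*} P$ is \'etale. In particular the stabilizer group scheme of $\sH$ on $P$ is \'etale and separated. The complement of its identity section therefore has open image in $P$. That image misses the translates of $s(\xi)$ for $\xi \in \ft^*_\rs$ of characteristic zero, because there $\Stab_\sH(\xi) = \sT$ acts freely on the fiber of $\pi$. These translates are dense, so $\sH$ acts freely. Hence $P/\sH$ is an algebraic space, \'etale over $\fg^*$.

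For separatedness we check that the action is proper, following Mumford's argument \cite[Chapter 2]{GIT}. Let $R$ be a complete discrete valuation ring with uniformizer $z$. Suppose $y,y' \in P(R)$ and $y' = hy$ with $h \in \sH(R[1/z])$. By the Cartan decomposition we may assume $h = \lambda(z)$ for a cocharacter $\lambda$. If $F \in \cO(P)$ satisfies $F \circ \lambda(c) = c^mF$ with $m < 0$, then $F(y) = z^{-m}F(y')$ vanishes at the closed point $\bar y$. As $P$ is affine, $\lim_{c \to 0}\lambda(c)\bar y$ exists. This limit is fixed by $\lambda$. The action is free, so $\lambda = 0$ and $h \in \sH(R)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Theorem \ref{thm:exist} and Proposition \ref{prop:etale} give $\nu$ and part (1).

\subsubsection{The Cartesian square}

This argument applies to any pair $(\Psi,W')$. The map $\ft^*/W' \to \ft^*/W$ is \'etale at the image of a point whose inertia group lies in $W'$ \cite[V.2.2]{SGA1}. So $\fc^\sharp \to \fc_\sG$ is \'etale. The two invariant maps $P \to \fc_\sG$ agree on $s$, hence everywhere, and the square commutes. We must show that
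$$Q := \pi^{-1}(\fh^*_\sharp)/\sH \to Q' := \fg^* \times_{\fc_\sG} \fc^\sharp$$
is an isomorphism. It is $\sG$-equivariant, \'etale and separated.

It is injective on geometric points over the regular semisimple locus in characteristic zero. Indeed, two such points with the same image may be represented by $(1,g)s(\xi)$ and $(1,g')s(\xi)$ with $g\xi = g'\xi$. Then $g' \in g\sT$, and the two points differ by an element of $\sT \subset \sH$. The complement of the diagonal in $Q \times_{Q'} Q$ is thus \'etale over $\fg^*$ with empty generic fiber, so it is empty. Therefore $Q \to Q'$ is an open immersion.

Its image contains $(\xi,\chi_\sH\xi)$ for every $\xi \in \ft^*$ over $\fc^\sharp$. By Lemma \ref{lem:chevalley}, every geometric $\sG$-orbit in $Q'$ has such a point in its closure. So the image is all of $Q'$, which proves (2).

\subsubsection{The Smith homomorphism}

The section $s$ identifies the restriction of $E_V$ to $\ft^*_\delta$ with $V \otimes \cO$, equivariantly for $\sT$. So $\ch E_V$ is the character of $V$, and the top row in (3) is the inclusion $\bZ[X]^W \subset \bZ[X]^{W'}$. The bottom row is the same inclusion, since restricting a function to $\Omega H \times \Omega H$ does not change its values at the $T$-fixed points. This proves (3).

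\subsubsection{Elements of order $p$}

Write $g = \lambda(\zeta)$, with $\lambda \in X$ and $\zeta$ the chosen root of unity. Let $\xi \in \ft^*(\bF_p)$ be the class of $\lambda$. The coroots $\alpha^\vee$ of $\sG$ are the roots of $G$, and $\alpha^\vee(g) = \zeta^{h_\alpha(\xi)}$. Hence
\begin{equation}
\label{eq:xi}
\Psi = \{\alpha \in \Phi \mid h_\alpha(\xi) = 0\}, \qquad W' = \Stab_W(\xi).
\end{equation}
So $\xi \in \fh^*_\sharp$, and $\xi$ is fixed by $\sH_{\bF_p}$ by \eqref{eq:root}. By (2), the restriction of $\nu$ to $[\fh^*_\sharp/\sH]$ is a base change of a map of schemes. It therefore induces isomorphisms on automorphism group schemes. At $\xi$ this is an isomorphism $\sH_{\bF_p} \cong \Stab_\sG(\xi)$, through which $\sH_{\bF_p}$ acts on the fiber of $E_V$. This proves (4). \qed

\subsection{Reduction to nilpotent orbits}

Call a geometric point of $\fh^*$ \emph{nilpotent} if it vanishes on the Lie algebra of some Borel subgroup.

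\begin{corollary}
\label{cor:jordan}
Let $\Lambda$ be a henselian local ring with algebraically closed residue field $k$, and let $\xi \in \ft^*(k)$. Define $\sH$ by \eqref{eq:xi}. There is a bijection between
\begin{enumerate}
\item $\sG(\Lambda)$-orbits of $x \in \fg^*(\Lambda)$ with $\chi_\sG(\bar x) = \chi_\sG(\xi)$, and
\item $\sH(\Lambda)$-orbits of $y \in \fh^*(\Lambda)$ with $\bar y - \xi$ nilpotent.
\end{enumerate}
Corresponding elements have isomorphic stabilizer group schemes over $\Lambda$.
\end{corollary}

\begin{proof}
The point $\xi$ is fixed by $\sH_k$. By Lemma \ref{lem:chevalley}, the condition in (2) is therefore equivalent to $\chi_\sH(\bar y) = \chi_\sH(\xi)$. A $\Lambda$-point of $\fc_\sG$ that reduces to $\chi_\sG(\xi)$ has a unique lift to $\fc^\sharp$ that reduces to $\chi_\sH(\xi)$. Torsors over $\Lambda$ under $\sG$ and $\sH$ are trivial. The Cartesian square now gives an equivalence between the two action groupoids, and it preserves automorphism group schemes.
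\end{proof}

We may take $\Lambda = k$, of any characteristic, or the Witt vectors of $k$. In the second case the Corollary is a statement in characteristic zero about a group $\sH$ that need not embed in $\sG$ there.

\subsection{Sharpness}
\label{sec:sharp}

\begin{proposition}
\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item Suppose $\alpha,\beta \in \Psi$ and $\alpha + \beta \in \Phi - \Psi$. Then $[e_\alpha,e_\beta] = \pm m\,e_{\alpha+\beta}$ in $\fg$ with $m \in \{2,3\}$. If $R$ is a commutative ring and there is a homomorphism $\sH^0_R \to \sG_R$ that is the identity on $\sT$, then $m = 0$ in $R$.
\item Let $Y \subset \fh^*$ be open and $\sH$-stable. If there is an \'etale morphism $[Y/\sH] \to [\fg^*/\sG]$ commuting with the maps from $[(Y \cap \ft^*)/\sT]$, then $Y \cap \ft^* \subset \ft^*_\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $(\alpha,\beta) < 0$, then $\alpha + \beta$ is $s_\alpha\beta$ or $s_\beta\alpha$, and lies in $\Psi$. So $(\alpha,\beta) \geq 0$. The $\alpha$-string through $\beta$ then contains $\beta - \alpha$, and Chevalley's formula gives $m \in \{2,3\}$. Given a homomorphism $f$, Lemma \ref{lem:rankone} shows that $df$ multiplies $e_\alpha$ and $e_\beta$ by units of $R$. They commute in $\fh$, so $m = 0$ in $R$.

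For (2), \'etaleness makes \eqref{eq:complex} exact along $Y \cap \ft^*$. Its part of weight $\alpha \in \Phi - \Psi$ is multiplication by $-h_\alpha$.
\end{proof}

Part (1) applies with $m = 2$ to $\Sp(2a) \times \Sp(2b) \subset \Sp(2a+2b)$, and with $m = 3$ to $\mathrm{SU}(3) \subset \mathrm{G}_2$.

\begin{remark}
\label{rem:noslice}
In these cases $\nu$ does not come from a slice, even in characteristic $p$. Let $\xi$ satisfy \eqref{eq:xi}, and let $\alpha,\beta$ be as in (1). The tangent space to the orbit of $\xi$ is spanned by the $\varepsilon_\tau$ with $\tau \in \Phi - \Psi$. Its only $\sT$-stable complement is the annihilator of the span of the corresponding $e_\tau$. Since $2\alpha + \beta$ is not a root, $[e_{-\alpha},e_{\alpha+\beta}] = \pm e_\beta$. So this complement is not stable under the stabilizer of $\xi$.
\end{remark}

\subsubsection{Outer automorphisms}

It is natural to ask whether every dual homomorphism of \cite{TV,Feng} is likewise the fiber, at a fixed point, of an equivariant torsor on an open subset of $\fh^*$ in mixed characteristic. Triality shows that it is not.

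In that case $k = \overline{\bF}_3$ and $\sH = \mathrm{G}_2$. The dual homomorphism $\mathrm{G}_2 \to \mathrm{PSO}(8)$ is the standard one composed with the exceptional isogeny of $\mathrm{G}_2$ \cite[\S 1.2]{TV}. The nonzero weights of $\mathrm{G}_2$ on the adjoint representation of $\mathrm{PSO}(8)$ are then the long roots and the triples of the short roots.

Let $\Lambda$ be the ring of Witt vectors of $k$, and suppose such a torsor existed on an invariant open set $Y \subset \fh^*_\Lambda$. The coroots span the cocharacter lattice, so by \eqref{eq:root} the only fixed point in $\fh^*(k)$ is $0$. Thus $Y$ contains the zero section over $\Lambda$. The adjoint bundle along that section is a representation of $\mathrm{G}_2$ in characteristic zero with the weights just listed. This is impossible, since every nontrivial representation of $\mathrm{G}_2$ in characteristic zero has the short roots among its weights.

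\end{document}
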